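\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcounter{statement}
\newtheorem{thm}[statement]{Theorem}
\newtheorem{prop}[statement]{Proposition}
\newtheorem{lem}[statement]{Lemma}
\newtheorem{cor}[statement]{Corollary}
\newtheorem{rmk}[statement]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\intd}{\,\mathrm{d}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{sym}

\title[Generic Rigidity for Cubic-to-Trigonal Polycrystals]{On Generic Rigidity for Polycrystals Undergoing the Cubic-to-Trigonal Phase Transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study periodic, three-dimensional polycrystals undergoing the cubic-to-trigonal phase transformation in geometrically linear elasticity, allowing for arbitrarily fine martensitic microstructure in each grain. For every geometry of convex polyhedral grains we show that a generic orientation field, of class $C^1$ in each grain and transversal to the grain boundaries, admits no stress-free state other than rigid motions. Such a polycrystal recovers no strain, as predicted by Bhattacharya and Kohn. The underlying system is formally determined and has many local solutions, so the obstruction is global. It comes from a conservation law for oscillations which travel along the cube axes and branch at the grain boundaries.
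\end{abstract}

\maketitle

\section{Introduction}

A single crystal of a shape-memory alloy can be deformed without stress by rearranging its variants of martensite, and it returns to its original shape on heating \cite{B03}. In a polycrystal the grains obstruct one another, and some alloys lose the effect almost entirely. Bhattacharya and Kohn \cite{BK96,BK97} traced this difference to the change of symmetry in the transformation. They predicted, in particular, that a typical polycrystal undergoing the cubic-to-trigonal transformation has no recoverable strain. The purpose of this article is to prove a form of this prediction in three dimensions.

We work at a fixed temperature below the transition, in the geometrically linear theory, and with periodic configurations on $\T^3=\R^3/\Z^3$. After removing the dilatation common to all variants and normalizing, the four stress-free strains of the reference crystal form the set
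\begin{align*}
K:=\left\{\begin{pmatrix}0&s_3&s_2\\ s_3&0&s_1\\ s_2&s_1&0\end{pmatrix}:\ s_1,s_2,s_3\in\{-1,1\},\ s_1s_2s_3=1\right\}.
\end{align*}
We write $e(u):=\frac12(\nabla u+\nabla u^t)$. R\"uland and Simon \cite{RS22} showed that the periodic solutions of $e(u)\in K$ are simple laminates and crossing twins. If arbitrarily fine mixtures are permitted, the crystal is much softer. Since the wells are pairwise compatible, the average strains of stress-free mixtures fill the tetrahedron $S:=\operatorname{conv}K$, see \cite{B93}.

A polycrystal is described by an orientation field $R:\T^3\to SO(3)$. Its stress-free states, averaged over the martensitic microstructure, are the displacements $u\in H^1_{loc}(\R^3;\R^3)$ with periodic gradient such that
\begin{align}\label{eq:incl}
e(u)(x)\in R(x)\,S\,R(x)^t\quad\text{for almost every }x.
\end{align}
The mean values of these strains form the set $\mathcal P(R)$ of \emph{recoverable strains}. It is the zero set of the convex effective energy
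\begin{align*}
W_R(E):=\min_{v\in H^1(\T^3;\R^3)}\int_{\T^3}\dist^2\big(E+e(v),RSR^t\big)\intd x.
\end{align*}
The affine solutions of \eqref{eq:incl} give the \emph{Taylor estimate} $\bigcap_xR(x)SR(x)^t\subset\mathcal P(R)$, whose left hand side is $\{0\}$ if sufficiently many orientations occur. This is only an inner bound. The question is whether the grains can do better by deforming cooperatively.

\subsection{The main result}

We fix a $\Z^3$-periodic, locally finite, face-to-face tessellation of $\R^3$ by bounded convex polytopes and call their interiors \emph{grains}. A \emph{texture} is a periodic map $R$ with values in $SO(3)$ whose restriction to each grain $G$ extends to an element of $C^1(\overline G)$. With the grainwise $C^1$ distance, the textures form a complete metric space. A texture is \emph{smooth} if the extensions are of class $C^\infty$.

The columns $a_1,a_2,a_3$ of $R$ are the cube axes of the lattice. We call $R$ \emph{admissible} if for every grain $G$ and every $i\in\{1,2,3\}$
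\begin{itemize}
\item[(A1)] the field $a_i$ is nowhere tangent to a closed face of $G$,
\item[(A2)] there is a constant vector $\nu$ with $a_i\cdot\nu>0$ on $\overline G$.
\end{itemize}
The set $\mathcal R$ of admissible textures is open, hence a Baire space. It contains every polycrystal with constant orientations in which no face of a grain is parallel to one of its cube axes.

\begin{thm}\label{thm:main}
There is a dense $G_\delta$ set $\mathcal R_0\subset\mathcal R$ such that for $R\in\mathcal R_0$ every solution of \eqref{eq:incl} with periodic gradient satisfies $e(u)=0$. In particular, $\mathcal P(R)=\{0\}$ for all $R\in\mathcal R_0$.
\end{thm}

No assumption is made on the number of grains, on the symmetry of the polycrystal, or on the regularity of $u$. The theorem also has consequences for the unrelaxed problem and for finite elasticity. For the latter, let
\begin{align*}
K_\eps(x):=\bigcup_{B\in K}SO(3)\big(I+\eps R(x)BR(x)^t\big),
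\end{align*}
where $\eps>0$ is the size of the transformation strain. Let $\mathcal P_\eps(R)$ be the set of matrices $F$ for which the infimum of $L^{-3}\int_{(0,L)^3}\dist^2(\nabla y,K_\eps)\intd x$ vanishes, the infimum being taken over $L\in\N$ and $y\in Fx+H^1_0((0,L)^3;\R^3)$.

\begin{cor}\label{cor:main}
Let $R\in\mathcal R_0$. Then the following statements hold:
\begin{itemize}
\item[(i)] $W_R(E)>0$ for every symmetric matrix $E\neq0$.
\item[(ii)] Let $u_k$ have periodic gradients with $\int_{\T^3}\dist^2(e(u_k),RKR^t)\intd x\to0$, and assign to each point a nearest variant. Then the characteristic function of each variant converges weakly to $\frac14$. In particular, $e(u)\in RKR^t$ has no solution with periodic gradient.
\item[(iii)] As $\eps\to0$, we have $\dist(F,SO(3))=o(\eps)$ uniformly for $F\in\mathcal P_\eps(R)$.
\end{itemize}
\end{cor}

\begin{rmk}
Genericity here refers to orientation fields which may vary inside the grains, with arbitrarily small and uniformly continuous lattice curvature. We do \emph{not} prove rigidity for generic or random orientations which are exactly constant in each grain. That form of the prediction remains open for the cubic-to-trigonal transformation, as does the analogue of Theorem \ref{thm:main} in the $C^2$ topology.
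\end{rmk}

\subsection{Relation to the local theory}\label{sec:local}

The rigidity in \cite{RS22} rests on the non-convexity of $K$, which is lost in \eqref{eq:incl}. Apart from a bound on the strain, all that remains is the system
\begin{align}\label{eq:fibres}
a_i\cdot e(u)\,a_i=0,\qquad i=1,2,3.
\end{align}
It says that the material is inextensible along the cube axes. These are three equations for three unknowns, and they have many local solutions.

For example, consider two grains of constant orientation which meet along a plane transversal to all six axes. Any Lipschitz displacement of this plane extends to a solution of \eqref{eq:fibres} on both sides: one keeps $u\cdot a_i$ constant in the direction $a_i$. Similarly, inside a grain with a $C^1$ texture, \eqref{eq:fibres} is a hyperbolic system whose Cauchy problem is locally solvable for Lipschitz data. Thus Theorem \ref{thm:main} cannot follow from a local count of constraints.

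Nor does it hold for all textures. Consider a periodic stack of flat layers of constant orientation which are transversal to all cube axes. Every small tangential strain is the tangential part of exactly one admissible strain in each layer. The stack therefore recovers a three-dimensional set of strains, even if its Taylor estimate is trivial.

\subsection{Main ideas}

The integral curves of the cube axes form a network of inextensible bars. At almost every point of a grain boundary three mutually orthogonal bars meet from either side. A force which arrives along one bar can be passed on to the three bars on the other side, and by orthogonality the sum of the squared forces is conserved. Repeating this produces an infinite tree.

We rotate the lattice in a thin tube of bars by an angle of size $\lambda^{-1}$ which oscillates across the tube with frequency $\lambda$. This is a small perturbation in $C^1$. If the strain in the tube does not vanish, the displacement must oscillate in response, and the oscillation has to continue along the whole tree. The bars may stretch and focus it in a complicated way. However, the identity
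\begin{align}\label{eq:ellipse}
\frac1{2\pi}\int_{S^1}\frac{\intd\xi}{|A\xi|^2}=\frac1{|\det A|},\qquad A\in GL(2),
\end{align}
shows that this distortion cancels exactly on average over the direction $\xi$ of the oscillation. For a suitable direction, $n$ generations of the tree therefore carry a Dirichlet energy proportional to $n$. We treat many tubes one after another, at increasing frequencies, so that these energies add up. For large $n$ this contradicts Korn's inequality, and Baire's theorem concludes the proof.

\subsection{Relation to the literature}

Rigidity of stress-free single crystals was established for the cubic-to-tetragonal transformation by Dolzmann and M\"uller \cite{DM95} and for the cubic-to-trigonal transformation in \cite{RS22}. For the cubic-to-orthorhombic transformation it fails without additional regularity \cite{R16}. Quantitative results involving surface energy go back to Capella and Otto \cite{CO12}.

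The closest earlier work on polycrystals is \cite{BK97}, where the prediction of the Taylor estimate is confirmed by the translation method for two-dimensional models with sufficient symmetry. Kohn and Niethammer \cite{KN00} treated a geometrically nonlinear planar model, and Bhattacharya and Suquet \cite{BS05} gave numerical evidence for random scalar polycrystals. In three dimensions, Dolzmann and Kirchheim \cite{DK03} showed that the nonlinear Taylor set of the cubic-to-tetragonal transformation has non-empty relative interior. Ball and Galanopoulou \cite{BG26} recently bounded this set and proved that simple laminates generically cannot be matched across a grain boundary. These three-dimensional results do not exclude cooperative deformations with general microstructure.

Several ingredients of our proof are borrowed. Recoverable strains are estimated by means of equilibrated stress fields already in \cite{BK97}, and we detect oscillations by oscillating test functions in the spirit of Tartar \cite{T90}. Accumulating small perturbations along long orbits is a familiar technique in $C^1$-generic dynamics, see for instance \cite{AB06}. The identity \eqref{eq:ellipse} is the polar formula for the area of an ellipse, and it is commonly used in the study of products of $2\times2$ matrices.

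\subsection{Outline of the article}

In Section \ref{sec:network} we describe the network of bars and show that its trees generically do not close up. In Section \ref{sec:refined} we bound from below the energy caused by one oscillating perturbation. Section \ref{sec:proof} contains the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:main}.

\section{First Structure Results: The Network of Bars}\label{sec:network}

A \emph{state} for $R$ is a solution of \eqref{eq:incl} with periodic gradient, normalized such that $u$ and the skew part of $\nabla u$ have mean zero on $(0,1)^3$. Let $\rho$ be the distance to the union of all edges of the tessellation, and set
\begin{align*}
\E(u):=\int_{\T^3}\frac{|\nabla u|^2}{\rho}\intd x .
\end{align*}
The weight will compensate for the short bars near the edges.

\begin{lem}\label{lem:compact}
There is a constant $M$, depending only on the tessellation, such that $\E(u)\le M$ for all states of all textures. If $R_k\to R$ uniformly and $u_k$ is a state for $R_k$, then a subsequence converges locally uniformly and weakly in $W^{1,6}_{loc}$ to a state $u$ for $R$. Along this subsequence
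\begin{align}\label{eq:split}
\E(u_k)=\E(u)+\E(u_k-u)+o(1).
\end{align}
\end{lem}

\begin{proof}
The strains are uniformly bounded, so Korn's inequality bounds $\nabla u$ in $L^6(\T^3)$. As the edges have codimension two, we have $\rho^{-1}\in L^{3/2}(\T^3)$. H\"older's inequality gives the first claim, and Morrey's embedding gives the compactness. The limit is a state because $S$ is closed and convex. Finally, \eqref{eq:split} follows from the weak convergence of $\nabla u_k$ in $L^2(\rho^{-1}\mathrm{d}x)$.
\end{proof}

Convergence of states will always be understood in the sense of this lemma.

Let $R$ be admissible. A \emph{bar} is a maximal integral curve of one of the fields $a_i$ inside a grain. By (A2) the bars have bounded length. A \emph{node} is a point in the relative interior of a face, and a bar is \emph{regular} if both of its endpoints are nodes. By (A1), exactly one bar of each of the three families leads from a given node into each of the two adjacent grains. Along the bars we have
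\begin{align}\label{eq:along}
\p_{a_i}(u\cdot a_i)=a_i\cdot e(u)\,a_i+\kappa_i\cdot u,\qquad\kappa_i:=\p_{a_i}a_i\perp a_i .
\end{align}

\begin{lem}\label{lem:length}
There is a constant $C_0$, depending only on the tessellation, such that $\rho\le C_0\ell$ on every regular bar of length $\ell$.
\end{lem}

\begin{proof}
By (A1), the normal component of $a_i$ has a fixed sign on each face. Hence the bar enters and leaves its grain $G$ through different faces $\Gamma$ and $\Gamma'$, and $\dist(\cdot,\Gamma)+\dist(\cdot,\Gamma')\le\ell$ on the bar. If the closed faces are disjoint, this sum is bounded from below. Otherwise, since they are polytopes, it controls a multiple of $\dist(\cdot,\Gamma\cap\Gamma')\ge\rho$ on $G$.
\end{proof}

We now fix a grain $G$ and define the trees. Let $\Sigma$ be the union of the open faces through which $a_1$ enters $G$. This set does not change under small perturbations of $R$. For $z\in\Sigma$, the \emph{root} is the bar which starts at $z$ and follows $a_1$ through $G$. We denote it by $\gamma_+(z)$, and by $\gamma_-(z)$ when it is traversed backwards.

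Further oriented bars $\gamma_w(z)$ are indexed by words $w=(\pm,j_1,\dots,j_k)$ with $j_m\in\{1,2,3\}$, and we set $|w|:=k$. Let $y_w$ be the terminal point of $\gamma_w$, let $t_w$ be its unit tangent, and let $\ell_w$ be its length. In particular $y_-=z$. If $y_w$ is a node, then $\gamma_{wj}$ is the bar of the $j$-th family which starts at $y_w$ on the \emph{other} side of the face.

We attach forces to the bars by
\begin{align*}
f_\pm:=1,\qquad f_{wj}:=f_w\;t_w(y_w)\cdot t_{wj}(y_w).
\end{align*}
The three vectors $t_{wj}(y_w)$ form an orthonormal basis. Consequently,
\begin{align}\label{eq:forces}
f_wt_w=\sum_{j=1}^3f_{wj}t_{wj}\quad\text{at }y_w,\qquad\sum_{|w|=k}f_w^2=2,\qquad|f_w|\le1.
\end{align}

We call $z$ \emph{free} if all bars $\gamma_w(z)$ are regular and the nodes $y_w(z)$ are pairwise distinct in $\T^3$.

\begin{lem}\label{lem:free}
The smooth textures for which almost every $z\in\Sigma$ is free are dense in $\mathcal R$.
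\end{lem}

\begin{proof}
Smooth textures are dense, so it suffices to perturb a given smooth $R\in\mathcal R$.

\emph{Step 1: Regularity of the bars.} For any smooth admissible texture, the bars ending on an edge start, by (A1), from a countable union of smooth curves in the faces. These form a null set. The maps $z\mapsto y_w(z)$ are local diffeomorphisms on the open sets where the bars leading to $y_w$ are regular. By induction on $|w|$, all bars $\gamma_w(z)$ are regular for almost every $z$.

\emph{Step 2: Moving a repeated node.} Suppose that all bars $\gamma_w(z)$ are regular but $z$ is not free. List the nodes, beginning with $y_-,y_+$ and continuing in order of increasing $|w|$. Let $y_w$ be the first node which coincides in $\T^3$ with an earlier node $y_{w'}$.

We claim that $\gamma_w$ differs in $\T^3$ from all bars used to construct the earlier nodes. If $w=+$, there are no such bars. Otherwise we use that the earlier nodes are distinct. The only earlier bars attached to the initial node of $\gamma_w$ are then its predecessor, which lies on the other side of the face, and other successors of this predecessor, which follow other axes. This proves the claim.

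Distinct bars are disjoint or cross orthogonally. Hence there is a ball $B$ with rational centre and radius, compactly contained in a grain, which meets $\gamma_w$ but no earlier bar. A periodic perturbation of the texture supported in $B$ leaves all earlier nodes fixed. Choose it such that $t_w$ is tilted in a fixed transversal direction along a very short piece of $\gamma_w$. The linearized flow is invertible on transversal directions, so $y_w$ then moves with non-zero velocity. This velocity depends continuously on the variation of the texture in the supremum norm.

\emph{Step 3: Conclusion.} Choose smooth periodic $\mathfrak{so}(3)$-valued fields $A_m$, $m\in\N$, with the following property: for every ball $B$ as above, those $A_m$ which are supported in $B+\Z^3$ are uniformly dense among all such fields. Let
\begin{align*}
R^p:=R\exp\Big(\sum_mp_mA_m\Big),
\end{align*}
where the $p_m$ are independent and uniformly distributed in intervals around zero. We choose the intervals so small that the series converges in $C^\infty$ and that $R^p$ is admissible and as close to $R$ as we wish. In particular, we may assume that the differential of the exponential map is invertible at all values of the series.

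Fix $z$. Suppose that for $R^p$ all bars of the tree are regular but $z$ is not free. By Step 2 there are $w,w',m$ such that $y_w=y_{w'}$ in $\T^3$ and $\p_{p_m}(y_w-y_{w'})\ne0$. If the other parameters are fixed, this happens only for a discrete set of values of $p_m$. The event in question therefore has probability zero. By Step 1 and Fubini's theorem, almost every $R^p$ has the required property.
\end{proof}

We next thicken finite parts of the trees. Let $R$ be smooth and admissible, and let $n\in\N$ and $\eta\in(0,1)$. For a closed disc $D\subset\Sigma$, let $T$ be the union of the closed roots starting in $D$. We call $D$ \emph{$(n,\eta)$-separated} if
\begin{itemize}
\item[(S1)] the bars $\gamma_w(z)$ are regular for all $z\in D$ and $|w|\le n$,
\item[(S2)] the sets $y_w(D)$, $|w|\le n$, are pairwise disjoint in $\T^3$,
\item[(S3)] for $z\in D$ and $1\le|w|\le n$, the part of $\gamma_w(z)$ in $T+\Z^3$ has length less than $3^{-n}\eta$.
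\end{itemize}

\begin{lem}\label{lem:separated}
All sufficiently small discs centred at a free point are $(n,\eta)$-separated. If $D$ is $(n,\eta)$-separated for $R$, and if smooth textures $R_k$ converge uniformly to $R$ and agree with $R$ on $T$, then $D$ is $(n,\eta)$-separated for $R_k$ for all large $k$.
\end{lem}

\begin{proof}
By Gronwall's inequality and (A1), a regular bar of $R$ is stable under small changes of its initial node and uniformly small changes of the texture. This applies to its arc length parametrization, its length and its terminal node. Since $D$ is compact, both claims follow for (S1) and (S2).

For (S3), note that the time which a curve spends in a closed set is upper semicontinuous under uniform convergence. This gives the second claim. It also gives the first one: at a free point, each bar $\gamma_w$ with $|w|\ge1$ differs from the root in $\T^3$, and thus meets it in a set of length zero.
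\end{proof}

\section{A Refined Analysis of Oscillating Textures}\label{sec:refined}

In this section we fix a smooth texture $R\in\mathcal R$, an $(n,\eta)$-separated disc $D\subset\Sigma$ with tube of roots $T$, and a number $\delta>0$. We also fix functions $\varphi\in C_c^\infty(G)$ and $\chi\in C_c^\infty(\operatorname{int}D;[0,1])$. We identify the plane of $D$ with $\R^2$ and write $e_{ij}(u):=a_i\cdot e(u)a_j$.

For $x\in T$, let $z=z(x)\in D$ be the initial point of the root through $x$. Define $J$ on $T$ by $\mathrm{d}x=J\intd z\intd\sigma$, where $\sigma$ is arc length along the roots. Let $C_1$ be any constant with
\begin{align}\label{eq:C1}
C_1\ge\big(3+\sup_D\ell_+\big)\sup_T|J\varphi| .
\end{align}
Choose a smooth, odd, $1$-periodic function $h$ with
\begin{align}\label{eq:h}
|h|\le1,\qquad\int_0^1(1-h^2)\le\eta .
\end{align}
Its periodic primitive $H$ of mean zero satisfies $|H|\le1$.

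For $\xi\in S^1$ and $\lambda>0$ we define
\begin{align}\label{eq:perturb}
R^\lambda:=R\exp(\alpha_\lambda N),\qquad\alpha_\lambda:=\frac\delta\lambda\,J\,\varphi\,\chi(z)\,h(\lambda\,\xi\cdot z),\qquad N:=\begin{pmatrix}0&-1&0\\1&0&0\\0&0&0\end{pmatrix}.
\end{align}
Here $\alpha_\lambda$ is extended periodically, and by zero outside $T+\Z^3$. Finally, we set
\begin{align}\label{eq:Theta}
\Theta(u):=\frac{n\delta^2}{4C_0|D|}\left(\Big|\int_T\chi(z)^2\varphi\,e_{12}(u)\intd x\Big|-C_1\eta|D|\right)_+^2 .
\end{align}

\begin{prop}\label{prop:increment}
There is a direction $\xi\in S^1$ with the following property. If $u_\lambda$ are states for $R^\lambda$ which converge to $u$ along a sequence $\lambda\to\infty$, then
\begin{align*}
\liminf_{\lambda\to\infty}\E(u_\lambda)\ge\E(u)+\Theta(u).
\end{align*}
\end{prop}

\begin{proof}
All axes, bars and strain components in this proof refer to $R$, not to $R^\lambda$. Since $u_\lambda$ solves \eqref{eq:incl} for $R^\lambda$, rotating back by the angle $\alpha_\lambda$ gives
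\begin{align}\label{eq:defect}
e_{11}(u_\lambda)=-e_{22}(u_\lambda)=-\tan(2\alpha_\lambda)\,e_{12}(u_\lambda),\qquad e_{33}(u_\lambda)=0,
\end{align}
together with $|e_{12}(u_\lambda)|\le1$ and $|e_{ii}(u_\lambda)|\le2|\alpha_\lambda|$.

\medskip
\emph{Step 1: Choice of the direction.} For $|w|\le n$, $z\in D$ and $s\in[0,1]$, let $X_w(z,s)$ be the point of $\gamma_w(z)$ at arc length $s\ell_w(z)$. By (S1) and (A1), the map $X_w$ is a diffeomorphism of $D\times[0,1]$ onto a tube $T_w$ in the closure of a grain. We regard functions of $(z,s)$ as functions on $T_w$, and conversely.

Let $B_w:\R^2\to t_w^\perp$ be $\p_zX_w$ followed by the orthogonal projection onto $t_w^\perp$. Put $J_w:=|\det B_w|$, and let $\theta_w:=\xi\cdot z$ be the phase on $T_w$. Since $\theta_w$ is constant along the bars of the tube, we have
\begin{align*}
\mathrm{d}x=\ell_wJ_w\intd z\intd s,\qquad\nabla\theta_w=B_w^{-t}\xi\in t_w^\perp .
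\end{align*}
Define
\begin{align*}
Z_w(\xi):=\int_0^1\!\!\int_D\frac{f_w^2}{J_w|\nabla\theta_w|^2}\intd z\intd s .
\end{align*}
By \eqref{eq:ellipse}, the mean value of $Z_w$ over $S^1$ is $\int_Df_w^2\intd z$. Thus, by \eqref{eq:forces} and Markov's inequality, at least half of all directions satisfy
\begin{align}\label{eq:Z}
\sum_{1\le|w|\le n}Z_w(\xi)\le4n|D| .
\end{align}
Now let $a_i$ be one of the two axes on $T_w$ which are orthogonal to $t_w$. At each point, $a_i\cdot\nabla\theta_w$ vanishes for only two values of $\xi$. By Fubini's theorem we can therefore fix $\xi$ such that \eqref{eq:Z} holds and such that, for all $|w|\le n$ and both of these axes,
\begin{align}\label{eq:nonres}
a_i\cdot\nabla\theta_w\ne0\quad\text{almost everywhere in }T_w .
\end{align}

\medskip
\emph{Step 2: The transversal components do not resonate.} Let $a_i\perp t_w$, and let $g$ be a smooth function on $D\times[0,1]$ which vanishes near $\p D\times[0,1]$. We claim that
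\begin{align}\label{eq:osc}
\lambda\int_0^1\!\!\int_Dg\;h(\lambda\theta_w)\;u_\lambda\cdot a_i\intd z\intd s\to0 .
\end{align}
First write $\lambda h(\lambda\theta_w)=\xi\cdot\nabla_z[H(\lambda\theta_w)]$ and integrate by parts in $z$. The terms in which $u_\lambda$ is not differentiated tend to zero, because $u_\lambda$ converges uniformly while $H(\lambda\theta_w)$ converges weakly-$*$ to zero. The remaining term is bounded by $C\|g\|_{L^2}$, with $C$ independent of $g$ and $\lambda$.

By density and \eqref{eq:nonres}, it hence suffices to prove \eqref{eq:osc} if $g$ is compactly supported in the open subset of $\operatorname{int}T_w$ where $a_i\cdot\nabla\theta_w\ne0$. On this set
\begin{align*}
\lambda h(\lambda\theta_w)=\frac{\p_{a_i}[H(\lambda\theta_w)]}{a_i\cdot\nabla\theta_w}.
\end{align*}
We integrate by parts in $x$, in the direction $a_i$. By \eqref{eq:along} and \eqref{eq:defect}, both $u_\lambda\cdot a_i$ and $\p_{a_i}(u_\lambda\cdot a_i)$ converge in $L^\infty(T_w)$. They are tested against a weakly-$*$ null sequence, and \eqref{eq:osc} follows.

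\medskip
\emph{Step 3: Transport through the tree.} Fix $\beta\in C_c^\infty((0,1);[0,2])$ with $\int_0^1\beta=1$, and set
\begin{align*}
I_w(s):=\lambda\int_D\chi f_w\,h(\lambda\,\xi\cdot z)\,(u_\lambda\cdot t_w)(X_w(z,s))\intd z,\qquad\bar I_w:=\int_0^1\beta I_w\intd s .
\end{align*}
The functions $I_w$ are absolutely continuous. By \eqref{eq:along},
\begin{align}\label{eq:Iprime}
I_w'(s)=\lambda\int_D\chi f_w\,h(\lambda\,\xi\cdot z)\,\ell_w\,\big(t_w\cdot e(u_\lambda)t_w+\kappa_w\cdot u_\lambda\big)\intd z,
\end{align}
where $\kappa_w\perp t_w$ is the curvature vector of the bar. When \eqref{eq:Iprime} is integrated against a smooth function of $s$, the curvature term tends to zero by Step 2.

For the tube of roots we thus obtain from \eqref{eq:defect} and \eqref{eq:perturb} that
\begin{align*}
\mathcal S_\lambda:=I_+(1)-I_+(0)=-2\delta\int_T\chi^2\varphi\,h(\lambda\theta_+)^2\,e_{12}(u_\lambda)\intd x+o(1).
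\end{align*}
We use \eqref{eq:h}, the bound $|e_{12}(u_\lambda)|\le1$ and the weak convergence of $e_{12}(u_\lambda)$. With the abbreviation $\mu:=\sup_T|J\varphi|$, this yields
\begin{align}\label{eq:source}
\Big|\mathcal S_\lambda+2\delta\int_T\chi^2\varphi\,e_{12}(u)\intd x\Big|\le2\delta\eta\int_T|\varphi|\intd x+o(1)\le2\delta\eta\mu|D|\sup_D\ell_++o(1).
\end{align}

For $1\le|w|\le n$, the strain term in \eqref{eq:Iprime} vanishes outside $T+\Z^3$, and inside this set $|t_w\cdot e(u_\lambda)t_w|\le2\delta\mu/\lambda$. Both $I_w(1)-I_w(0)$ and $\bar I_w-I_w(0)$ are integrals of $I_w'$ against smooth weights with values in $[0,1]$. By (S3), each of them is therefore bounded in modulus by
\begin{align*}
2\delta\mu\,3^{-n}\eta|D|+o(1).
\end{align*}
At the nodes, the continuity of $u_\lambda$ and \eqref{eq:forces} give
\begin{align*}
I_w(1)=\sum_{j=1}^3I_{wj}(0)\quad\text{for }|w|<n,\qquad I_+(1)+I_-(1)=\mathcal S_\lambda .
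\end{align*}
There are fewer than $3^{n+1}$ words with $1\le|w|\le n$. Telescoping, we find for each $k\in\{1,\dots,n\}$ that
\begin{align*}
\Big|\sum_{|w|=k}\bar I_w-\mathcal S_\lambda\Big|\le6\delta\mu\eta|D|+o(1).
\end{align*}
We average over $k$ and use \eqref{eq:source} and \eqref{eq:C1} to arrive at
\begin{align}\label{eq:lower}
2\delta\left(\Big|\int_T\chi^2\varphi\,e_{12}(u)\intd x\Big|-C_1\eta|D|\right)\le\frac1n\Big|\sum_{1\le|w|\le n}\bar I_w\Big|+o(1).
\end{align}

\medskip
\emph{Step 4: The energy in the tree.} The function $g_w:=\chi f_w\beta/(\ell_wJ_w)$ is compactly supported in the interior of $T_w$, and
\begin{align*}
\bar I_w=\int_{T_w}g_w\,\frac{\nabla\theta_w}{|\nabla\theta_w|^2}\cdot\nabla[H(\lambda\theta_w)]\;u_\lambda\cdot t_w\intd x .
\end{align*}
We integrate by parts and discard, as before, the terms in which $u_\lambda$ is not differentiated. The matrix fields
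\begin{align*}
Y_w:=H(\lambda\theta_w)\,g_w\,\frac{t_w\otimes\nabla\theta_w}{|\nabla\theta_w|^2}
\end{align*}
converge weakly-$*$ to zero. Hence
\begin{align*}
\bar I_w=-\int_{T_w}Y_w:\nabla(u_\lambda-u)\intd x+o(1).
\end{align*}
By Lemma \ref{lem:length} and $\beta\le2$,
\begin{align*}
\int_{T_w}\rho\,|Y_w|^2\intd x\le\int_0^1\!\!\int_D\frac{\rho}{\ell_w}\,\frac{4f_w^2}{J_w|\nabla\theta_w|^2}\intd z\intd s\le4C_0Z_w(\xi).
\end{align*}

Every grain embeds into $\T^3$, so we may regard the $Y_w$ as fields on the torus. For $1\le|w|\le n$ they are pointwise orthogonal. Indeed, suppose that $T_w$ and $T_{w'}$ share an interior point in $\T^3$. If $t_w=\pm t_{w'}$ at this point, the two bars through it coincide and have the same end nodes. By (S2) this forces $w=w'$. Otherwise $t_w\perp t_{w'}$, and so $Y_w:Y_{w'}=0$.

The Cauchy--Schwarz inequality and \eqref{eq:Z} now give
\begin{align*}
\frac1n\Big|\sum_{1\le|w|\le n}\bar I_w\Big|\le4\Big(\frac{C_0|D|}{n}\Big)^{1/2}\E(u_\lambda-u)^{1/2}+o(1).
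\end{align*}
Together with \eqref{eq:lower}, this shows that $\liminf\E(u_\lambda-u)\ge\Theta(u)$. The claim follows from \eqref{eq:split}.
\end{proof}

It is important that $C_0$ does not depend on the texture and that $\Theta$ involves the texture only on $T$. The derivatives of the texture along the rest of the tree affect only the choice of $\xi$ and the speed of convergence. This allows us to apply Proposition \ref{prop:increment} repeatedly.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: Reduction by Baire's theorem.} Fix a grain $G$, a function $\varphi\in C_c^\infty(G)$ and a number $c>0$. For a texture $R$ with columns $a_i$, set
\begin{align*}
\Lambda_R(u):=\int_G\varphi\;a_1\cdot e(u)\,a_2\intd x .
\end{align*}
Let $\mathcal F$ be the set of all $R\in\mathcal R$ which have a state $u$ with $|\Lambda_R(u)|\ge c$. By Lemma \ref{lem:compact}, the set $\mathcal F$ is closed in $\mathcal R$.

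We will show that $\mathcal F$ has empty interior. By cyclic permutation of the axes, which preserves $S$, the same then holds with $(a_1,a_2)$ replaced by $(a_2,a_3)$ or $(a_3,a_1)$. Let $G$ range over the grains of one period, $\varphi$ over a countable dense subset of $C_c^\infty(G)$, and $c$ over the positive rationals. The complement $\mathcal R_0$ of the union of all these sets is a dense $G_\delta$ set. For $R\in\mathcal R_0$, all off-diagonal components of $R^te(u)R$ vanish for every state $u$. The diagonal components vanish by \eqref{eq:fibres}, and the theorem follows.

\medskip
\emph{Step 2: Choice of the parameters.} Assume that $\mathcal F$ has interior points. By Lemma \ref{lem:free}, we may pick a smooth interior point $R$ for which almost every $z\in\Sigma$ is free. There is $r>0$ such that $R\exp(\alpha N)\in\mathcal F$ for every $\alpha\in C_c^\infty(G)$, extended periodically, with
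\begin{align}\label{eq:small}
\max\{\|\alpha\|_\infty,\|\nabla\alpha\|_\infty\}\le r .
\end{align}
The regular roots cover almost all of $G$. By (A1) and (A2), the functions $J$, $\nabla z$ and $\ell_+$ are bounded on their union. Hence a single constant $C_1>0$ satisfies \eqref{eq:C1} for all discs. We choose, in this order,
\begin{itemize}
\item $\eta\in(0,1)$ with $C_1\eta|\Sigma|\le c/4$, and a profile $h$ as in \eqref{eq:h},
\item $\delta>0$ with $\delta\,\|J\varphi\|_\infty\|h'\|_\infty\|\nabla z\|_\infty\le r/2$,
\item $n\in\N$ with $2\delta^{-1}(C_0M|\Sigma|/n)^{1/2}\le c/4$.
\end{itemize}
For every fixed choice of $D$, $\chi$ and $\xi$, the function $\alpha_\lambda$ from \eqref{eq:perturb} then satisfies \eqref{eq:small} for all large $\lambda$.

By Lemma \ref{lem:separated} and Vitali's covering theorem, there are pairwise disjoint $(n,\eta)$-separated discs $D_1,\dots,D_m\subset\Sigma$ and cut-off functions $\chi_k\in C_c^\infty(\operatorname{int}D_k;[0,1])$ such that
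\begin{align}\label{eq:cover}
\int_G|\varphi|\Big(1-\sum_{k=1}^m\chi_k(z(x))^2\Big)\intd x\le\frac c4 .
\end{align}
The corresponding tubes of roots $T^1,\dots,T^m$ are pairwise disjoint. Let $\Theta_k$ be the functional \eqref{eq:Theta} for $R$, $D_k$ and $\chi_k$. It is continuous under convergence of states.

\medskip
\emph{Step 3: Adding up the energies.} For $k\in\{0,\dots,m\}$, we call $R'=R\exp(\alpha N)$ a texture \emph{of stage $k$} if
\begin{itemize}
\item $\alpha\in C_c^\infty(G)$ satisfies \eqref{eq:small} and is supported in $T^1\cup\dots\cup T^k$,
\item the discs $D_{k+1},\dots,D_m$ are $(n,\eta)$-separated for $R'$.
\end{itemize}
We claim that every texture $R'$ of stage $k$ has a state $u$ with
\begin{align}\label{eq:induction}
|\Lambda_{R'}(u)|\ge c,\qquad\E(u)+\sum_{l>k}\Theta_l(u)\le M .
\end{align}
For $k=m$ this follows from $R'\in\mathcal F$ and Lemma \ref{lem:compact}.

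Assume that the claim holds for some $k\ge1$, and let $R'=R\exp(\alpha N)$ be of stage $k-1$. Then $R'$ is smooth and agrees with $R$ on $T^k,\dots,T^m$. In particular, these tubes, the functions $z$ and $J$ on them, and the functionals $\Theta_k,\dots,\Theta_m$ are the same for both textures. We apply Proposition \ref{prop:increment} to $R'$, $D_k$ and $\chi_k$ and obtain textures
\begin{align*}
R'^{\,\lambda}=R\exp\big((\alpha+\alpha_\lambda)N\big).
\end{align*}
For large $\lambda$ they are of stage $k$. Indeed, $\alpha+\alpha_\lambda$ satisfies \eqref{eq:small} because the two supports are disjoint, and the remaining discs stay separated by Lemma \ref{lem:separated}.

Let $u_\lambda$ be states for $R'^{\,\lambda}$ as in \eqref{eq:induction}. By Lemma \ref{lem:compact}, a subsequence converges to a state $u$ for $R'$, and $|\Lambda_{R'}(u)|\ge c$. By Proposition \ref{prop:increment},
\begin{align*}
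\E(u)+\Theta_k(u)+\sum_{l>k}\Theta_l(u)\le\liminf_{\lambda\to\infty}\Big(\E(u_\lambda)+\sum_{l>k}\Theta_l(u_\lambda)\Big)\le M .
\end{align*}
This proves the claim for $k-1$, and hence for all stages.

\medskip
\emph{Step 4: Conclusion.} The texture $R$ is of stage $0$. Let $u$ be a state for $R$ as in \eqref{eq:induction}. We use \eqref{eq:cover}, the bound $|e_{12}(u)|\le1$, the definition \eqref{eq:Theta} and the Cauchy--Schwarz inequality to obtain
\begin{align*}
c\le|\Lambda_R(u)|&\le\frac c4+\sum_{k=1}^m\left(C_1\eta|D_k|+\frac2\delta\Big(\frac{C_0|D_k|\,\Theta_k(u)}{n}\Big)^{1/2}\right)\\
&\le\frac c4+C_1\eta|\Sigma|+\frac2\delta\Big(\frac{C_0M|\Sigma|}{n}\Big)^{1/2}\le\frac{3c}4 .
\end{align*}
This contradiction shows that $\mathcal F$ has empty interior.
\end{proof}

For the last part of Corollary \ref{cor:main} we use the following result of Conti, Dolzmann and M\"uller \cite{CDM14}. Let $\Omega$ be a bounded, connected Lipschitz domain, let $1<p<q<\infty$, and suppose that $y\in W^{1,1}(\Omega;\R^3)$ satisfies $\dist(\nabla y,SO(3))=g_1+g_2$ with $g_1\in L^p$ and $g_2\in L^q$. Then there is $Q\in SO(3)$ such that
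\begin{align}\label{eq:CDM}
Q^t\nabla y-I=G_1+G_2,\qquad\|G_1\|_{L^p}\le C\|g_1\|_{L^p},\qquad\|G_2\|_{L^q}\le C\|g_2\|_{L^q}.
\end{align}
The constant depends only on $\Omega$, $p$ and $q$, and it is invariant under dilations of $\Omega$.

\begin{proof}[Proof of Corollary \ref{cor:main}]
The minimum defining $W_R(E)$ is attained by convexity and Korn's inequality. If it vanishes, then $E\in\mathcal P(R)=\{0\}$. This proves (i).

In the situation of (ii), the strains $e(u_k)$ are bounded in $L^2(\T^3)$. Every weak limit point is the strain of a state and hence vanishes. Thus the weak limits $\vartheta_B$ of the characteristic functions of the variants satisfy $\sum_{B\in K}\vartheta_BB=0$ and $\sum_{B\in K}\vartheta_B=1$. The four wells are affinely independent and sum to zero, so $\vartheta_B=\frac14$. For a solution of $e(u)\in RKR^t$, the constant sequence would contradict this.

For (iii), let $\eps\le1$ and $F\in\mathcal P_\eps(R)$. We use norms on $(0,L)^3$ normalized by the volume. Choose $L$ and $y$ such that $g:=\dist(\nabla y,K_\eps)$ satisfies $\|g\|_{L^2}\le\eps^2$. Since $\dist(\nabla y,SO(3))\le g+C\eps$, we obtain \eqref{eq:CDM} with
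\begin{align*}
\|G_1\|_{L^2}\le C\eps^2,\qquad\|G_2\|_{L^4}\le C\eps .
\end{align*}
At almost every point there are $P\in SO(3)$ and $B\in RKR^t$ with $|Q^t\nabla y-P(I+\eps B)|=g$. We have $\sym(P-I)=-\frac12(P-I)^t(P-I)$, and $|P-I|$ is bounded. Therefore
\begin{align*}
|\sym(Q^t\nabla y-I)-\eps B|\le C\big(|P-I|^2+\eps^2+g\big)\le C\big(|G_1|+|G_2|^2+\eps^2+g\big).
\end{align*}
Consequently, $v:=\eps^{-1}(Q^ty-x)$ satisfies $\|\dist(e(v),RSR^t)\|_{L^2}\le C\eps$. Its boundary values are $\bar Gx$, where $\bar G:=\eps^{-1}(Q^tF-I)$ is the mean of $\nabla v$ and is thus bounded.

We extend $v-\bar Gx$ periodically with period $L$ and average over its integer translates. By convexity, $W_R(\sym\bar G)\le C\eps^2$. Since $W_R$ is continuous, (i) shows that $\sym\bar G\to0$ as $\eps\to0$, uniformly in $F$. Finally,
\begin{align*}
\dist(F,SO(3))\le\eps|\sym\bar G|+C\eps^2=o(\eps),
\end{align*}
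which proves (iii).
\end{proof}

\end{document}
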